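\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\LL}{\textnormal{\textsf{L}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cls}[1]{\textnormal{\textsc{#1}}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{On unavoidable cliques in grounded segment graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how hard it is to destroy the large cliques of a grounded segment graph, or equivalently,
of an intersection graph of downward rays. For every fixed $\gamma\in(0,1)$ and every $k$, we
construct such a graph with clique number at most $k$ in which a fraction $O((\log k)^3/k)$ of the
vertices, however chosen, always contains a clique of size greater than $(1-\gamma)k$. We also
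construct grounded segment graphs with clique number at most $s+\binom r2$ in which every
$r$-colouring of the vertices has a monochromatic~$K_s$.

In particular, halving the clique number of a grounded segment graph may require $k^{1-o(1)}$
colours, while $O(\log k)$ colours suffice for circle graphs and for max point-tolerance graphs.
The conjecture that grounded segment graphs are polynomially $\chi$-bounded is not settled here,
but our results show that it cannot be proved by repeatedly halving the clique number.
\end{abstract}

\section{Introduction}

A curve in the closed upper halfplane is \emph{grounded} if it meets the $x$-axis in one of its
endpoints, called its \emph{anchor}, and nowhere else. A finite family of grounded curves
\emph{represents} the graph which has a vertex for each curve and an edge for each intersecting
pair. Restricting the shapes of the curves gives a hierarchy of graph classes, whose inclusions were
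determined by Cardinal et al.~\cite{Cardinal} and by Jelínek and Töpfer~\cite{JT}.

Much of the interest in this hierarchy comes from colouring. A class is \emph{$\chi$-bounded} if the
chromatic number $\chi$ of its graphs is bounded by a function of their clique number~$\omega$, and
it is \emph{polynomially $\chi$-bounded} if a polynomial will do. All the classes of the hierarchy
are $\chi$-bounded~\cite{Rok}, in contrast with the intersection graphs of arbitrary
segments~\cite{Pawlik}. The main question is which of them are polynomially $\chi$-bounded.

In this paper, a \emph{colouring} is any assignment of colours to vertices, not necessarily proper.
For a class $\cC$ and an integer $k\ge2$, let $h_\cC(k)$ be the least $r$ such that every graph in
$\cC$ with $\omega\le k$ has an $r$-colouring with no monochromatic clique of size greater
than~$k/2$. We call $h_\cC$ the \emph{halving function} of~$\cC$. For perfect graphs it is at
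most~$3$. If a hereditary class has $h_\cC(k)\le c$ for all $k$, then repeated halving gives
$\chi\le\omega^{\log_2c}$. This is the most direct route to a polynomial bound, and we show that for
grounded segments it fails badly.

Our first main result, Theorem~\ref{thm-colour} in Section~\ref{sec-colour}, gives for all $r$ and
$s$ a grounded segment graph with $\omega\le s+\binom r2$ in which every $r$-colouring has a
monochromatic~$K_s$. Thus $r$ colours may be unable to lower the clique number by more than
$\binom r2$, however large the clique number is. Our second main result, Theorem~\ref{thm-density} in
Section~\ref{sec-density}, concerns single sets of vertices. It gives a grounded segment graph with
$\omega\le k$ in which every set containing at least a fraction
\[
\frac{60(\ln k)^3}{\gamma^4k}
\]
of the vertices has a clique of size greater than $(1-\gamma)k$. Consequently, the halving function
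of grounded segment graphs is $\Omega(k/(\log k)^3)$.

We now recall the classes involved and the known bounds. Note that a proper colouring with $\chi$
colours halves the clique number once its colour classes are merged into groups of at most
$\lfloor k/2\rfloor$. A bound $\chi\le f(\omega)$ with $f$ increasing therefore gives
$h_\cC(k)=O(f(k)/k)$.

\emph{Outer-string graphs} are represented by arbitrary grounded curves. Rok and Walczak~\cite{Rok}
proved that they are $\chi$-bounded, and Krawczyk and Walczak~\cite{KW} found examples with
$\chi=\binom{\omega+1}2$. If any two curves meet at most once, we obtain the \emph{outer-1-string
graphs}. Both classes contain the graphs constructed below.

\emph{Grounded segment graphs} (\cls{Grounded-seg}) are represented by grounded straight line
segments. They coincide with the intersection graphs of downward rays~\cite{Cardinal}. Their
$\chi$-boundedness is due to Suk~\cite{Suk}. Davies, Krawczyk, McCarty and Walczak~\cite{DKMW}
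conjectured that they are polynomially $\chi$-bounded.

\emph{Grounded \LL-graphs} are represented by curves which go vertically from the anchor and then
horizontally to the right. They form a proper subclass of \cls{Grounded-seg}~\cite{JT} and satisfy
$\chi\le17\omega^4$~\cite{DKMW}.

\emph{Circle graphs}, the intersection graphs of chords of a circle, are grounded \LL-graphs.
Davies~\cite{Davies} proved that they satisfy $\chi=O(\omega\log\omega)$, so their halving function is
$O(\log k)$.

\emph{Max point-tolerance graphs} are represented by \LL-shapes with their bends on a common line.
They are intersection graphs of axis-parallel rectangles~\cite{Catanzaro}. By the bound
$\chi=O(\omega\log\omega)$ for rectangles~\cite{CW}, their halving function is $O(\log k)$ as well.

Our results belong to the line of work started by Folkman~\cite{Folkman}, who constructed graphs
with $\omega=s$ in which every $r$-colouring has a monochromatic~$K_s$. The closest geometric result
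is that of Krawczyk and Walczak~\cite{KW}: for intersection graphs of arbitrary curves with bounded
clique number, no bounded number of colours suffices to avoid a monochromatic~$K_s$. Both results rely
on graphs of bounded clique number and unbounded chromatic number, which do not exist in
\cls{Grounded-seg}.

Several of our ingredients have earlier sources. Forcing many colours on one of several prescribed
independent sets is the idea of Burling's construction, in the form used by Pawlik et
al.~\cite{Pawlik}. Recursion in the common neighbourhood of such a set is familiar from
Szemerédi's lower bound for on-line chain partitioning and from the constructions in~\cite{KW}.
Projective maps were applied to grounded segments in~\cite{Cardinal}. The main additions here are the
tower of Lemma~\ref{lem-tower} and the weighted recursion of Lemma~\ref{lem-recursion}.

From now on, a \emph{representation} is a finite family of grounded segments with distinct anchors,
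any two of which are either disjoint or cross at a point interior to both. A sufficiently small
perturbation of the segments then leaves the graph unchanged. We identify vertices with their
segments, and write $a(v)$ for the $x$-coordinate of the anchor of~$v$. For a set $S$ of vertices,
$\omega(S)$ is the clique number of the subgraph induced by~$S$, with $\omega(\emptyset)=0$.

\section{Operations on grounded segments}\label{sec-op}

All the geometry we need is contained in three lemmas. The first one superimposes two representations
whose anchors may interleave arbitrarily.

\begin{lemma}\label{lem-insert}
Let $G$ and $H$ be vertex-disjoint graphs, given by representations with no common anchor. Let $b$ be
a real number such that $(b,0)$ is not an anchor of $G$ and $a(v)<b$ for all $v\in V(H)$. Then the
segments of $H$ can be redrawn, with the same anchors and the same intersections among themselves, so
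that together with the segments of $G$ they form a representation in which $v\in V(H)$ crosses
$u\in V(G)$ if and only if $a(v)<a(u)<b$.
\end{lemma}
\begin{proof}
Choose $\delta>0$ so small that every segment $u$ of $G$ reaches above the line $y=\delta$, and meets
this line on the same side of the line $x=b$ as its anchor. For $v\in V(H)$, let $\sigma_v$ be the
segment from $(a(v),0)$ to $(b,\delta)$. The horizontal displacement from $u$ to $\sigma_v$ is an
affine function of the height $y\in[0,\delta]$. It equals $a(v)-a(u)$ at $y=0$, and has the sign of
$b-a(u)$ at $y=\delta$. Hence $\sigma_v$ crosses $u$ at an interior point of both when
$a(v)<a(u)<b$, and is disjoint from $u$ otherwise.

For $\lambda>0$, consider the projective map
\[
\varphi_\lambda(x,y)=\left(\frac{x+\lambda by}{1+\lambda y},\ \frac{\lambda\delta y}{1+\lambda y}\right).
\]
On the closed upper halfplane it is continuous and injective, and takes segments to segments. It fixes
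the $x$-axis pointwise and maps the open upper halfplane into itself. It therefore turns the
representation of $H$ into a representation of $H$ with the same anchors. As $\lambda\to\infty$, the
image of each point with $y>0$ tends to $(b,\delta)$, so $\varphi_\lambda(v)$ tends to~$\sigma_v$.
For large $\lambda$, the segments $\varphi_\lambda(v)$ have the required properties.
\end{proof}

A \emph{block} of a representation is a nonempty independent set whose anchors are consecutive on the
$x$-axis. To \emph{attach} a graph $H$ to a block $B$ means to add a new copy of $H$, with all the
edges between this copy and $B$, and no other edges leaving the copy.

\begin{lemma}\label{lem-attach}
Suppose we are given pairwise disjoint blocks in a representation of $G$, and let $H$ be a grounded
segment graph. The graph $G'$ obtained by attaching $H$ to each of these blocks is a grounded segment
graph, and $\omega(G')\le\max\{\omega(G),\omega(H)+1\}$.
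\end{lemma}
\begin{proof}
We treat the blocks one at a time. For a block $B$, scale and translate a representation of $H$ so
that its anchors lie in the gap immediately to the left of the anchors of~$B$. Apply
Lemma~\ref{lem-insert} with $b$ in the gap immediately to the right of the anchors of~$B$. This
attaches $H$ to $B$, and the other given blocks remain blocks. A clique that meets an attached copy
consists of vertices of that copy and at most one vertex of its block.
\end{proof}

The third operation produces blocks of size $t$ whose members come from $t$ different levels, each
modelled on a given graph~$F$. Its essential feature is that the clique number grows only additively.

\begin{lemma}\label{lem-tower}
Let $F=(V,E)$ be a nonempty grounded segment graph and let $t\ge1$. There is a graph $T_t(F)$ on the
vertex set $V^t\times\{1,\dotsc,t\}$, with a representation, such that the following holds.
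\begin{itemize}
\item[(i)] For each word $z=z_1\dotsb z_t\in V^t$, the set $B_z=\{(z,1),\dotsc,(z,t)\}$ is a block.
\item[(ii)] If $z,z'\in V^t$ agree in their first $i-1$ letters and $z_iz'_i\in E$, then $(z,i)$ is
adjacent to $(z',i)$.
\item[(iii)] $\omega(T_t(F))\le\omega(F)+t-1$.
\end{itemize}
\end{lemma}
We call $T_t(F)$ the \emph{tower} of height $t$ over~$F$.
\begin{proof}
For $t=1$, take $F$ itself. Let $t>1$ and fix a representation of~$F$. Choose pairwise disjoint open
intervals $I_v\ni a(v)$, for $v\in V$, so short that translating each segment $v$ horizontally to any
anchor in $I_v$ still gives a representation of~$F$.

For each $v\in V$, take a separate representation $T_v$ of $T_{t-1}(F)$, scaled and translated so that
its anchors lie in~$I_v$. Rename its vertex $(y,i)$ as $(vy,i+1)$, where $y\in V^{t-1}$. For each such
$y$, let $(vy,1)$ be a horizontal translate of the segment $v$, anchored in $I_v$ in the gap
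immediately to the left of the block of $T_v$ indexed by~$y$.

The translates form a representation on their own. Two translates of the same segment are disjoint,
and translates of distinct segments $u$ and $v$ cross if and only if $uv\in E$. We add the graphs
$T_v$ to this representation one at a time, using Lemma~\ref{lem-insert} with $b\in I_v$ to the right
of all the anchors in~$I_v$. In the resulting graph, every neighbour of a vertex of $T_v$ either
belongs to $T_v$ or is a translate of~$v$.

The anchors of $B_{vy}$ are consecutive by construction. The vertices $(vy,2),\dotsc,(vy,t)$ are
independent by induction. None of them crosses $(vy,1)$, since $(vy,1)$ is anchored to their left.
This proves~(i). Property~(ii) holds for $i=1$ by the description of the translates, and for $i>1$ by
induction within~$T_{z_1}$. Finally, a clique consisting of translates has at most $\omega(F)$
vertices. Any other clique consists of vertices of a single $T_v$ and at most one translate of $v$, so
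it has at most $(\omega(F)+t-2)+1$ vertices.
\end{proof}

\section{Monochromatic cliques}\label{sec-colour}

We first show that Folkman's theorem holds for grounded segments, up to an additive error that does
not depend on the size of the clique.

\begin{theorem}\label{thm-colour}
For all positive integers $r$ and $s$, there is a grounded segment graph $R(r,s)$ with clique number
at most $s+\binom r2$ such that every $r$-colouring of $R(r,s)$ has a monochromatic~$K_s$.
\end{theorem}
\begin{proof}
Put $R(1,s)=K_s$ and $R(r,1)=K_1$. For $r,s\ge2$, let $F=R(r-1,s)$ and $V=V(F)$. Define $R(r,s)$ by
attaching $R(r,s-1)$ to each block $B_z$ of the tower~$T_r(F)$. By Lemmas~\ref{lem-attach}
and~\ref{lem-tower} and induction, this is a grounded segment graph with clique number at most
\[
\max\left\{s+\binom{r-1}2+(r-1),\ (s-1)+\binom r2+1\right\}=s+\binom r2.
\]

Suppose that $R(r,s)$ is coloured with $1,\dotsc,r$ and has no monochromatic~$K_s$. We claim that for
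each $i\in\{0,\dotsc,r\}$, every word $y\in V^i$ is a prefix of a word $z\in V^r$ such that $(z,j)$
has colour $j$ for all $j>i$.

This is trivial for $i=r$. Assume it holds for some $i\ge1$, and let $y\in V^{i-1}$. For each
$v\in V$, let $z^v$ be a word given by the claim for the prefix~$yv$. Colour the vertex $v$ of $F$
with the colour of $(z^v,i)$. By Lemma~\ref{lem-tower}(ii), a monochromatic $K_s$ in this colouring of
$F$ would give one in the tower, so there is none. Since $F=R(r-1,s)$, the colouring must use all $r$
colours. Choose $v$ of colour~$i$. Then $z^v$ satisfies the claim for the prefix~$y$.

For $i=0$, the claim gives a block $B_z$ containing all $r$ colours. The copy of $R(r,s-1)$ attached
to $B_z$ has a monochromatic~$K_{s-1}$. The vertex of $B_z$ with the same colour extends it to a
monochromatic $K_s$, a contradiction.
\end{proof}

The error term cannot be bounded independently of~$r$. Indeed, $R(r,2)$ has chromatic number greater
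than $r$, and \cls{Grounded-seg} is $\chi$-bounded.

\section{Cliques in large sets of vertices}\label{sec-density}

Theorem~\ref{thm-colour} shows that halving a clique number $k$ may need $\Omega(\sqrt k)$ colours.
It does not exclude a single large set of vertices with small clique number. The next theorem does,
and it raises the number of colours to almost~$k$.

\begin{theorem}\label{thm-density}
For every integer $k\ge3$ and every $\gamma\in(0,1)$, there is a nonempty grounded segment graph $G$
with $\omega(G)\le k$ such that every set $S\subseteq V(G)$ with
\[
|S|\ge\frac{60(\ln k)^3}{\gamma^4k}\,|V(G)|
\]
contains a clique of size greater than $(1-\gamma)k$.
\end{theorem}

We work with \emph{weighted} graphs, in which each vertex $v$ has a positive rational weight~$\mu(v)$.
The weight $\mu(S)$ of a set $S$ is the sum of the weights of its elements.

Let $F=(V,E)$ be a weighted grounded segment graph of total weight $W>0$. Define a probability
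distribution on $V$ by $\pi(v)=\mu(v)/W$, and extend it to $V^t$ by
$\pi(z)=\pi(z_1)\dotsb\pi(z_t)$. We give the vertex $(z,i)$ of the tower $T_t(F)$ the weight
$W\pi(z)/t$, so that the tower has total weight $W$ too. The next lemma says that a heavy set with
small clique number has to meet many blocks of the tower.

\begin{lemma}\label{lem-hit}
Let $x\ge0$ be an integer and let $M,\eta>0$. Suppose that every set $A\subseteq V$ with
$\omega(A)\le x$ has weight at most~$M$. Let $S$ be a set of vertices of $T_t(F)$ with
$\omega(S)\le x$, and let $p$ be the sum of $\pi(z)$ over all $z$ with $S\cap B_z\ne\emptyset$. Then
\[
\mu(S)\le(1+\eta)\,pM+\frac{W}{4\eta t}.
\]
\end{lemma}
\begin{proof}
Put $\alpha=M/W$. For $1\le i\le t$ and $y\in V^{i-1}$, let $A_y$ be the set of all $v\in V$ such that
$(z,i)\in S$ for some word $z$ with prefix~$yv$. By Lemma~\ref{lem-tower}(ii), a clique in $A_y$ gives
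a clique of the same size in~$S$. Hence $\omega(A_y)\le x$, and $\pi(A_y)\le\alpha$.

Choose $z\in V^t$ at random according to~$\pi$. Write $A_i=A_{z_1\dotsb z_{i-1}}$, let $X_i$ be the
indicator of the event $z_i\in A_i$, and put
\[
Y=\sum_{i=1}^t\bigl(X_i-\pi(A_i)\bigr).
\]
Conditionally on $z_1,\dotsc,z_{i-1}$, the $i$-th summand has mean zero and variance at most~$\alpha$.
The earlier summands are determined by these letters. The summands are therefore uncorrelated, and
$\Ex Y^2\le t\alpha$.

If $(z,i)\in S$, then $X_i=1$. Using the inequality $Y\le c+Y^2/(4c)$ with $c=\eta t\alpha$, we get
\[
|S\cap B_z|\le\sum_{i=1}^tX_i\le t\alpha+Y\le(1+\eta)t\alpha+\frac{Y^2}{4\eta t\alpha}.
\]
When $S\cap B_z$ is empty, the bound on $|S\cap B_z|$ remains valid without the term
$(1+\eta)t\alpha$. Taking expectations gives
\[
\Ex|S\cap B_z|\le p(1+\eta)t\alpha+\frac1{4\eta}.
\]
The lemma follows, since $\mu(S)=(W/t)\,\Ex|S\cap B_z|$.
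\end{proof}

A set of clique number at most $x$ that meets a block has clique number at most $x-1$ in the graph
attached to this block. We will choose the weights so that the resulting loss in the attached graph
cancels the gain in the tower. For integers $\ell\ge1$ and $x\ge0$, put
\[
P_\ell(x)=\binom{x+\ell-1}{\ell}=\frac{x(x+1)\dotsb(x+\ell-1)}{\ell!}.
\]
Then $P_1(x)=x$ and $P_\ell(0)=0$, and for $x\ge1$ we have
\begin{equation}\label{eq-pascal}
P_{\ell+1}(x)=P_\ell(x)+P_{\ell+1}(x-1).
\end{equation}

\begin{lemma}\label{lem-recursion}
Fix an integer $t\ge1$ and a real $\eta>0$. Define $\varepsilon_1=0$ and
$\varepsilon_{\ell+1}=(1+\eta)\varepsilon_\ell+1/(4\eta t)$. For all integers $\ell\ge1$ and $w\ge0$,
there is a weighted grounded segment graph $G_{\ell,w}$ with these properties.
\begin{itemize}
\item[(i)] Its total weight is $P_\ell(w)$.
\item[(ii)] Its clique number is at most $w+(\ell-1)(t-1)$.
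\item[(iii)] For every integer $x\ge0$, every set $S$ of its vertices with $\omega(S)\le x$ satisfies
\[
\mu(S)\le(1+\eta)^{\ell-1}P_\ell(x)+\varepsilon_\ell P_\ell(w).
\]
\end{itemize}
\end{lemma}
\begin{proof}
Let $G_{1,w}$ be $K_w$ with unit weights, and let $G_{\ell,0}$ be the graph with no vertices. These
graphs have all three properties. For $\ell,w\ge1$, we construct $G_{\ell+1,w}$ from $G_{\ell,w}$ and
$G_{\ell+1,w-1}$. Take the weighted tower $T=T_t(G_{\ell,w})$. To each block $B_z$, attach a copy
$H_z$ of $G_{\ell+1,w-1}$, with all its weights multiplied by~$\pi(z)$.

The total weight is $P_\ell(w)+P_{\ell+1}(w-1)$, which equals $P_{\ell+1}(w)$ by~\eqref{eq-pascal}.
By Lemmas~\ref{lem-attach} and~\ref{lem-tower}, we obtain a grounded segment graph with clique number
at most
\[
\max\bigl\{w+(\ell-1)(t-1)+(t-1),\ (w-1)+\ell(t-1)+1\bigr\}=w+\ell(t-1).
\]

It remains to prove~(iii). Let $S$ be a set with $\omega(S)\le x$. If $x=0$, then $S$ is empty, so
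assume $x\ge1$. Let $p$ be the sum of $\pi(z)$ over the blocks $B_z$ that meet~$S$. By property~(iii)
of $G_{\ell,w}$, we may apply Lemma~\ref{lem-hit} with $W=P_\ell(w)$ and
$M=(1+\eta)^{\ell-1}P_\ell(x)+\varepsilon_\ell P_\ell(w)$. This gives
\begin{equation}\label{eq-tower}
\mu(S\cap V(T))\le(1+\eta)^\ell\,pP_\ell(x)+\varepsilon_{\ell+1}P_\ell(w).
\end{equation}
The set $S\cap V(H_z)$ has clique number at most $x-1$ if $S$ meets $B_z$, and at most $x$ otherwise.
Property~(iii) of $G_{\ell+1,w-1}$ thus gives
\begin{equation}\label{eq-copies}
\begin{split}
\sum_z\mu(S\cap V(H_z))\le{}&(1+\eta)^\ell\bigl(pP_{\ell+1}(x-1)+(1-p)P_{\ell+1}(x)\bigr)\\
&+\varepsilon_{\ell+1}P_{\ell+1}(w-1).
\end{split}
\end{equation}
We add \eqref{eq-tower} and~\eqref{eq-copies}, and use \eqref{eq-pascal} for both $x$ and~$w$. The
terms containing $p$ cancel, leaving
\[
\mu(S)\le(1+\eta)^\ell P_{\ell+1}(x)+\varepsilon_{\ell+1}P_{\ell+1}(w).\qedhere
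\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-density}]
Write $\rho=60(\ln k)^3/(\gamma^4k)$. If $\rho>1$, there is no set $S$ of the prescribed size and we
may take $G=K_k$. Assume then that $\rho\le1$, and put
\[
\ell=\left\lceil\frac{2\ln k}{\gamma}\right\rceil,\qquad
\eta=\frac1\ell,\qquad
t=\left\lceil\frac{\gamma k}{2\ell}\right\rceil,
\]
\[
w=k-(\ell-1)(t-1),\qquad x=\lfloor(1-\gamma)k\rfloor.
\]
Since $\ln k>1$, we have $\ell\le3(\ln k)/\gamma$. Together with $\rho\le1$, this shows that
$\gamma k/(2\ell)>1$. Hence $t\ge2$, and so $w+\ell-1\le k$. Also $(\ell-1)(t-1)\le\gamma k/2$, and
so $w-x\ge\gamma k/2$. It follows that
\[
\frac{P_\ell(x)}{P_\ell(w)}=\prod_{j=0}^{\ell-1}\left(1-\frac{w-x}{w+j}\right)
\le\left(1-\frac\gamma2\right)^\ell\le e^{-\gamma\ell/2}\le\frac1k.
\]
As $(1+\eta)^j<e$ for all $j\le\ell$, we also have
\[
\varepsilon_\ell=\frac1{4\eta t}\sum_{j=0}^{\ell-2}(1+\eta)^j<\frac{\ell^2}{t}
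\le\frac{2\ell^3}{\gamma k}\le\frac{54(\ln k)^3}{\gamma^4k}.
\]
By Lemma~\ref{lem-recursion}, the graph $G_{\ell,w}$ has clique number at most $k$, and every set $A$
of its vertices with $\omega(A)\le x$ satisfies
\begin{equation}\label{eq-final}
\frac{\mu(A)}{P_\ell(w)}\le\frac ek+\frac{54(\ln k)^3}{\gamma^4k}<\rho.
\end{equation}

To remove the weights, let $D$ be their common denominator. In a representation of $G_{\ell,w}$,
replace each segment $v$ by $D\mu(v)$ distinct horizontal translates, all sufficiently close to~$v$.
Translates of one segment are disjoint, and translates of different segments cross exactly when the
original segments do. The resulting graph $G$ has $DP_\ell(w)$ vertices, and $\omega(G)\le k$.

Let $S\subseteq V(G)$ have no clique of size greater than $(1-\gamma)k$, and let $A$ be the set of
original segments with a translate in~$S$. Then $\omega(A)=\omega(S)\le x$. By~\eqref{eq-final}, we
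get $|S|\le D\mu(A)<\rho|V(G)|$, as required.
\end{proof}

\begin{corollary}\label{cor-halving}
For every $k\ge3$, the halving function $h$ of \cls{Grounded-seg} satisfies
\[
h(k)>\frac{k}{960(\ln k)^3}.
\]
\end{corollary}
\begin{proof}
Take the graph of Theorem~\ref{thm-density} with $\gamma=1/2$, and consider an $r$-colouring with no
monochromatic clique of size greater than~$k/2$. Its largest colour class contains at least a
fraction $1/r$ of the vertices, so $1/r<960(\ln k)^3/k$.
\end{proof}

\section{Concluding remarks}

We have neither proved nor disproved the conjecture of Davies et al.~\cite{DKMW} that
\cls{Grounded-seg} is polynomially $\chi$-bounded. Merging colour classes shows that the graphs used
in Corollary~\ref{cor-halving} have chromatic number $\Omega(k^2/(\log k)^3)$, which is consistent
with the conjecture.

Our results do restrict the form of a proof. When $k$ is a power of two, repeated halving gives the
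bound $\chi\le h(k)h(k/2)\dotsb h(2)$. By Corollary~\ref{cor-halving}, this product is at least
$k^{(1/2-o(1))\log_2k}$. The same obstacle applies to finding a large independent set by repeatedly
passing to an induced subgraph with half the clique number, since Theorem~\ref{thm-density} concerns
a single set of vertices.

The construction also indicates what would suffice for a counterexample. Without the error term
$\varepsilon_\ell$, Lemma~\ref{lem-recursion} with $x=1$ would give chromatic number of order
$w^\ell$ for every fixed~$\ell$. This term is of order $1/t$, and a tower of height $t$ may add $t-1$
to the clique number. A version of the tower whose height is superpolynomial in its clique number
would therefore refute the conjecture. We do not know of one, even for arbitrary grounded curves.

Finally, we do not know whether the halving function of grounded \LL-graphs is bounded.
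Lemma~\ref{lem-insert} uses projective maps, which do not preserve \LL-shapes, so our constructions
do not apply to this class.

\end{document}
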